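\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbf{Z}}
\def\QQ{\mathbf{Q}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\CX{\mathcal{X}}
\def\CZ{\mathcal{Z}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eich}[2]{\left\{\frac{#1}{#2}\right\}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Ver}{Ver}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Local Criteria for Twists of Shimura Curves}
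\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stankewicz gave criteria for an Atkin-Lehner twist of a Shimura curve $X^D_0(N)$ to have a $\QQ_p$-point. We prove these criteria without resolving any singularity and without writing down a basis of any Eichler order. The proof also supplies two families of cases missing from the original criterion at ramified primes.
\end{abstract}

\maketitle

Fix coprime squarefree positive integers $D$ and $N$, where $D$ has an even number of prime factors, and fix a divisor $m$ of $DN$. Write $X$ for the Shimura curve $X^D_0(N)_{/\QQ}$ and $C=C^D(N,d,m)$ for its twist by the Atkin-Lehner involution $w_m$ and a quadratic field $\QQ(\sqrt d)$. For $p\mid D$, the question of whether $X$ has a $\QQ_p$-point was answered by Jordan and Livn\'e \cite{JL} and by Ogg \cite{Ogg85}. Particular twists were studied by Rotger, Skorobogatov and Yafaev \cite{RSY}, Clark \cite{Clark} and Ozman \cite{Ozman}. Stankewicz \cite[\S3 and Theorems 4.1, 5.1, 6.1]{St} then treated every $C$ at every prime, apart from the primes which both divide $2DN$ and ramify in $\QQ(\sqrt d)$. We know of no other proof of that result, and the aim of this paper is to give a short one.

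Some notation will condense the statement. For a discriminant $\Delta<0$, let $R_\Delta$ be the quadratic order of that discriminant, $h(\Delta)$ its class number and $H_\Delta$ its Hilbert class polynomial. The letters $p$ and $q$ always denote primes. Let $\eich{\Delta}{q}$ be $1$ if $q$ divides the conductor of $R_\Delta$, and the Kronecker symbol $\leg{\Delta}{q}$ otherwise. For squarefree $n\ge1$ put
\[
S(n)=\begin{cases}\{-3,-4\}&n=1,\\ \{-4,-8\}&n=2,\\ \{-n,-4n\}&n\equiv3\bmod4,\\ \{-4n\}&\text{otherwise.}\end{cases}
\]
For coprime squarefree $D',N'$ and $n\mid D'N'$ put
\[
e_{D',N'}(\Delta)=h(\Delta)\prod_{q\mid D'}\left(1-\eich{\Delta}{q}\right)\prod_{q\mid N'}\left(1+\eich{\Delta}{q}\right),
\qquad
E_{D',N'}(n)=\sum_{\Delta\in S(n)}e_{D',N'}(\Delta).
\]
For $\Delta\in\{-3,-4\}$, let $U_{D',N'}(\Delta,n)$ be the condition
\[
e_{D',N'}(\Delta)\ne0,\quad\text{and at least one of $n$ and $D'N'/n$ divides $\Delta$.}
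\]
Its first half says that no prime factor of $D'$ is $1$ modulo $|\Delta|$ and no prime factor of $N'$ is $-1$ modulo $|\Delta|$. Finally, for $p\nmid DN$ let $T_p$ be the Hecke operator and put $TF(D,N,m,p)=p+1-\tr(w_mT_p\mid H^0(X,\Omega))$.

If $p$ splits in $\QQ(\sqrt d)$, or if $m=1$, then $C\cong X$ over $\QQ_p$. These cases are therefore decided by the criterion for an inert prime with $m=1$, and we do not list them separately.

\begin{theorem*}[\ref{good}, \ref{ramified}, \ref{pD}, \ref{pN}]
In each of the following situations, the stated condition is necessary and sufficient for $C(\QQ_p)\ne\emptyset$.
\begin{enumerate}[\upshape(1)]
\item For inert $p\nmid DN$: $TF(D,N,m,p)>0$. This always holds if $m=DN$.
\item For ramified $p\nmid 2DN$ and $m>1$: at least one of the following.
\begin{enumerate}[\upshape(a)]
\item For some $\Delta\in S(m)$ we have $e_{D,N}(\Delta)\ne0$ and $\leg{\Delta}{p}=1$, and $H_\Delta$ has a root in $\FF_p$.
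\item We have $m\in\{DN,DN/2\}$ and $\leg{-m}{p}=-1$, and $\leg{-p}{q}$ is $-1$ for odd $q\mid D$ and $1$ for odd $q\mid N$.
\end{enumerate}
\item For inert $p\mid D$: $E_{D/p,N}(m/p)>0$ if $p\mid m$, and $U_{D/p,Np}(-4,mp)$ if $p\nmid m$.
\item For inert $p\mid N$: $U_{Dp,N/p}(-4,m/p)$ if $p\mid m$, while if $p\nmid m$, at least one of
\[
U_{Dp,N/p}(-4,mp),\qquad U_{Dp,N/p}(-3,mp),\qquad TF(D,N/p,m,p)>\tfrac12E_{Dp,N/p}(mp).
\]
\end{enumerate}
\end{theorem*}

Remarks \ref{compareram}, \ref{compareD} and \ref{compareN} expand these conditions into the lists of \cite{St}, which we cite in its arXiv version. Apart from misprints, the only difference is in (2). The list in \cite[Theorem 4.1]{St} omits $\Delta=-4$ when $m=2$, and omits $p\equiv1\bmod8$ in (b) when $D$ is even. Example \ref{missing} confirms from explicit equations that both additions are needed.

Three changes shorten the proof.
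\begin{itemize}
\item At a ramified prime, \cite{St} builds a regular model by Hirzebruch-Jung resolution and studies ordinary fixed points through Kani's theorem and canonical lifts. We use the fact that an involution of a set with $p$ elements has a fixed point. This lifts a fixed point of $w_m$ to $\QQ_p$, where it is a CM point.
\item In \cite{St} there are three theorems on simultaneous embeddings, each proved by exhibiting orders case by case. We need one, Theorem \ref{pairs}, and the order comes from a common eigenvector of two $2\times2$ matrices.
\item The primes dividing $D$ and $N$ are handled together in Corollary \ref{bad}. We solve the equation of a node directly instead of blowing it up.
\end{itemize}
The results we import are Eichler's embedding theorem, the theory of complex multiplication, the local equation of a node, and the standard descriptions of $X$ modulo $p$, on which \cite{St} also rests. No result proved in \cite{St} is used.

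Several ideas are inherited. From \cite{St} we take the plan of converting fixed points into embeddings and of bounding the trace of a product. The role of edges of even length goes back to \cite{JL}, and the case $m=p\mid D$ to \cite{RSY}. The criterion by rational fixed points is due to Ozman \cite{Ozman} when $D=1$ and $m=N$; see also \cite{Clark}. We do not revisit the application in \cite{St} to roots of Hilbert class polynomials, for which Morton \cite{Morton} has given a proof by genus theory.

Section 1 contains the quaternion arithmetic. Section 2 recalls the models of $X$ and lifts points through their nodes. Each of the last four sections proves one part of the theorem.

\section{Quaternion Arithmetic}

In this section $D'$ and $N'$ are coprime and squarefree, $D'$ has an odd number of prime factors, and $M=D'N'$. Let $B_{D'}$ be the definite quaternion $\QQ$-algebra of discriminant $D'$, with reduced trace $\tr$ and reduced norm $\N$. An \emph{Eichler order} will mean one of level $N'$ in $B_{D'}$, and $n$ will be a divisor of $M$. We drop the subscripts from $e$, $E$ and $U$.

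\subsection{Ideal classes and their involutions}

We recall some facts from \cite[Chapters II and III]{Vig}. In an Eichler order $\OO$, the set
\[
\wp_n=\{\gamma\in\OO:\ n\mid\tr(\gamma),\ n\mid\N(\gamma)\}
\]
is an invertible two-sided ideal of norm $n$. The ring $\OO/\wp_M$ is a product of rings $\FF_{q^2}$ and $\FF_q\times\FF_q$. It is commutative, so
\begin{equation}\label{comm}
M\mid\N(\alpha\beta-\beta\alpha)\qquad\text{for all }\alpha,\beta\in\OO.
\end{equation}

Let $\Pic(D',N')$ be the set of classes of invertible right $\OO$-ideals. For a class $x=[I]$, let $\OO_x$ be the left order of $I$ and let $\ell(x)=\#(\OO_x^\times/\pm1)$ be its \emph{length}. Up to conjugacy, the $\OO_x$ are exactly the Eichler orders. The involution $w_n:[I]\mapsto[I\wp_n]$ fixes $x$ if and only if the ideal $\wp_n$ of $\OO_x$ is principal.

\begin{theorem}[Eichler, {\cite[III.5.11--12]{Vig}}]\label{eichler}
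The number of $\OO_x^\times$-conjugacy classes of optimal embeddings $R_\Delta\hookrightarrow\OO_x$, summed over $x\in\Pic(D',N')$, is $e(\Delta)$.
\end{theorem}

\begin{definition}
An \emph{$n$-element} of an order is an element of norm $n$ whose trace is divisible by $n$.
\end{definition}

The $n$-elements of $\OO_x$ are the generators of its ideal $\wp_n$. Hence they normalize $\OO_x$, and they exist if and only if $w_nx=x$. For coprime $n$ and $n'$, the product of an $n$-element and an $n'$-element is an $nn'$-element.

An irrational element satisfies $\tr(\gamma)^2<4\N(\gamma)$. So an irrational $n$-element has trace $0$, or else $n\le3$ and the trace is $\pm n$. It follows that $R_\Delta$ contains an irrational $n$-element exactly when $\Delta\in S(n)$. For $n>1$, all $n$-elements are irrational.

\begin{lemma}\label{count}
Some Eichler order contains an irrational $n$-element if and only if $E(n)>0$. For $n>1$, the involution $w_n$ fixes exactly $E(n)/2$ classes. Moreover $E(M)>0$.
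\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{eichler}. Now let $n>1$ and $w_nx=x$, so that $\OO_x$ has $\#\OO_x^\times$ $n$-elements. Each is $\phi(\gamma)$ for exactly two pairs $(\phi,\gamma)$, where $\phi:R_\Delta\hookrightarrow\OO_x$ is optimal, $\Delta\in S(n)$, and $\gamma\in R_\Delta$ is an $n$-element. A conjugacy class of such embeddings has $\#\OO_x^\times/\#R_\Delta^\times$ members, and $R_\Delta$ has $\#R_\Delta^\times$ $n$-elements. Thus each conjugacy class accounts for $\#\OO_x^\times$ pairs. So a fixed class contributes $2$ to $E(n)$, and the other classes contribute $0$.

Finally, the discriminant $\Delta$ of $\QQ(\sqrt{-M})$ lies in $S(M)$ and has $e(\Delta)=h(\Delta)$.
\end{proof}

This count is a case of Eichler's trace formula; see \cite{ADK} for a recent account when $D'$ is prime.

\subsection{Simultaneous embeddings}

\begin{definition}
A \emph{$(\Delta,n)$-pair} in $B_{D'}$ consists of elements $\alpha,\beta$ with $\ZZ[\alpha]\cong R_\Delta$, $\beta^2=-n$ and $\beta\alpha=\overline\alpha\beta$.
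\end{definition}

\begin{theorem}\label{pairs}
Suppose that no square of an odd prime divides $\Delta$. Some Eichler order contains a $(\Delta,n)$-pair if and only if $M\mid\Delta n$ and $B_{D'}\cong\leg{\Delta,-n}{\QQ}$.
\end{theorem}

\begin{proof}
For any pair, $\delta=\alpha-\overline\alpha$ satisfies $\delta^2=\Delta$ and $\delta\beta=-\beta\delta$, which identifies the algebra. The commutator $\alpha\beta-\beta\alpha=\delta\beta$ has norm $|\Delta|n$. If the pair lies in an Eichler order, then $M\mid\Delta n$ by \eqref{comm}.

Conversely, let $i,j$ be the standard generators of $\leg{\Delta,-n}{\QQ}$. Then $\alpha=(\Delta+i)/2$ and $\beta=j$ form a pair, and $\ZZ[\alpha]+\ZZ[\alpha]\beta$ is an order. Choose a maximal order $\mathcal M$ containing it, and identify $\mathcal M/q\mathcal M$ with $M_2(\FF_q)$ for each $q\mid N'$. The elements of $\mathcal M$ preserving one chosen line in each $\FF_q^2$ form an Eichler order. So it suffices to find a common eigenvector of $\alpha$ and $\beta$ modulo each $q\mid N'$. Such a $q$ divides $\Delta n$.

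If $q\mid n$, then $q$ divides $\det\beta$ exactly once, so $\beta$ has rank one modulo $q$. Its kernel is stable under $\alpha$ because $\beta\alpha=\overline\alpha\beta$. If $q$ is odd and divides $\Delta$, the kernel of $\delta$ is likewise a line stable under $\alpha$ and $\beta$. If $q=2$ divides $\Delta$, then $\tr(\alpha)$ is even and $\overline\alpha\equiv\alpha\bmod2$. In that case $\alpha+\N(\alpha)$ and $\beta+n$ are commuting nilpotent matrices over $\FF_2$, so they kill a common nonzero vector.
\end{proof}

The description of Eichler orders as stabilizers of lines is classical. For a general count of the Eichler orders containing two quadratic orders, see Rickards \cite{Rickards}.

\begin{corollary}\label{units}
Let $\Delta\in\{-3,-4\}$. Then $w_n$ fixes a class $x$ with $R_\Delta\hookrightarrow\OO_x$ if and only if $U(\Delta,n)$ holds.
\end{corollary}

\begin{proof}
By Theorem \ref{eichler} both statements require $e(\Delta)\ne0$, so assume this. If $n\mid\Delta$, then $R_\Delta$ itself contains an $n$-element and both statements hold. Assume from now on that $n\nmid\Delta$. Then $U(\Delta,n)$ says that $M\mid\Delta n$.

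Suppose $M\mid\Delta n$. A prime $q\nmid\Delta$ ramifies in $\leg{\Delta,-n}{\QQ}$ exactly when it divides $n$, or equivalently $M$, and is inert in $R_\Delta$. Since $e(\Delta)\ne0$, this happens exactly when $q\mid D'$. Thus this definite algebra agrees with $B_{D'}$ at all places but one, and so the two are isomorphic by parity. Theorem \ref{pairs} gives a pair in some $\OO_x$, and its second member is an $n$-element.

Conversely, let $\OO_x$ contain an $n$-element $\beta$ and a root of unity $\alpha$ generating $R_\Delta$. Then $\alpha'=\beta\alpha\beta^{-1}$ is a unit of $\OO_x$. If $\alpha$ and $\alpha'$ do not commute, \eqref{comm} and the triangle inequality give $M\le4$. Then $M$ is prime, so $n=M$. If they commute, then $\alpha'$ is $\alpha$ or $\overline\alpha$. The first option would put $\beta$ in $\ZZ[\alpha]$, giving $\Delta\in S(n)$ and hence $n\mid\Delta$. So $\beta\alpha=\overline\alpha\beta$. Now $\beta$ anticommutes with $\alpha-\overline\alpha$, so it has trace zero and $\beta^2=-n$. Theorem \ref{pairs} gives $M\mid\Delta n$.
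\end{proof}

\section{Shimura Curves}

Let $\CX_{/\ZZ_p}$ be the coarse moduli model of $X$, compactified when $D=1$. It is flat and projective, and the Atkin-Lehner group $W=\{w_n:n\mid DN\}$ acts on it. We write $\Frob$ for the Frobenius action on $\CX(\overline\FF_p)$; it commutes with $W$.

\subsection{Special points and special fibers}

We quote three theorems. A point of $X$ has \emph{CM by $R_\Delta$} if it comes from an optimal embedding of $R_\Delta$ into the Eichler order defining $X$. Its abelian surface is then isogenous to the square of an elliptic curve with CM by $R_\Delta$. Let $L_\Delta$ be the ring class field of $R_\Delta$.

\begin{theorem}\label{cm}
Let $\Delta<0$ be a discriminant.
\begin{enumerate}[\upshape(1)]
\item \textup{(\cite[\S\S1--2]{Ogg83}, \cite[Appendix]{GR06}; \cite{Ogg74} for $D=1$.)} Points with CM by $R_\Delta$ exist if and only if $e_{D,N}(\Delta)\ne0$. For $m>1$, the fixed points of $w_m$ on $X$ are the points with CM by some $R_\Delta$ with $\Delta\in S(m)$.
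\item \textup{(Shimura \cite{Shimura}; see \cite[Appendix]{GR06}.)} If $P$ has CM by $R_\Delta$, then $\QQ(\sqrt\Delta)\cdot\QQ(P)=L_\Delta$.
\item \textup{(Deuring \cite[Chapter 13, Theorem 12]{Lang}.)} A good reduction above $p$ of an elliptic curve with CM by $R_\Delta$ is supersingular if $\leg{\Delta}{p}=-1$, and has geometric endomorphism ring $R_\Delta$ if $\leg{\Delta}{p}=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{DR,Shimura,Ribet,Molina}]\label{goodfiber}
Let $p\nmid DN$. Then $\CX$ is smooth with geometrically connected fibers, and $T_p=\Frob+\Ver$ on the Jacobian of $\CX_{\FF_p}$. The supersingular points of $\CX(\overline\FF_p)$ correspond $W$-equivariantly to $\Pic(Dp,N)$, and $\Frob$ acts on them as $w_p$.
\end{theorem}

A node has \emph{thickness} $\ell$ if its completed local equation, after unramified base change, is $uv=p^\ell$. The next theorem is the Deligne-Rapoport description when $p\mid N$ (\cite[V.1, VI.6.9]{DR}, \cite[Theorem 10.3]{Helm}) and the \v Cerednik-Drinfeld description when $p\mid D$ (\cite[III.5]{BC}, \cite{Kurihara}, \cite[\S4]{JL}). For the action of $W$ see also \cite{Ribet,Molina}.

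\begin{theorem}\label{badfiber}
Let $p\mid DN$. Put $(D',N')=(Dp,N/p)$ if $p\mid N$, and $(D',N')=(D/p,Np)$ if $p\mid D$. Then $\CX_{\overline\FF_p}$ is the union of two smooth, possibly disconnected curves $Y$ and $w_pY$ which cross transversally. Each is stable under $w_n$ for $p\nmid n$. The nodes correspond $W$-equivariantly to $\Pic(D',N')$, the node $x$ has thickness $\ell(x)$, and $\Frob$ acts on the nodes as $w_p$. In addition:
\begin{enumerate}[\upshape(1)]
\item If $p\mid N$, then $Y\cong X^D_0(N/p)_{\overline\FF_p}$, compatibly with $\Frob$ and with $w_n$ for $p\nmid n$. The nodes are the supersingular points of $Y$.
\item If $p\mid D$, then $Y$ is the disjoint union of the curves $Y_y=\OO_y^\times\backslash\PP^1$ for $y\in\Pic(D/p,N)$, the action being through $\OO_y/p\OO_y\cong M_2(\FF_p)$. The nodes on $Y_y$ are the images of $\PP^1(\FF_p)$, and $w_p\Frob$ acts on $Y_y$ by $z\mapsto z^p$. For $p\nmid n$ we have $w_nY_y=Y_{w_ny}$, and if $\gamma\in\OO_y$ is an $n$-element then $w_n$ acts on $Y_y$ by $z\mapsto\gamma z$.
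\end{enumerate}
\end{theorem}

\subsection{Lifting points through nodes}

Suppose $p$ is inert in $\QQ(\sqrt d)$. Twisting $\CX$ by $w_m$ and the unramified quadratic extension $\ZZ_{p^2}/\ZZ_p$ gives a projective model $\CZ$ of $C$. It has the same geometric special fiber as $\CX$, with Frobenius acting by
\[
F=w_m\Frob.
\]
Every point of $C(\QQ_p)$ reduces to a fixed point of $F$. Smooth fixed points lift by Hensel's lemma, and the following standard computation decides when a node lifts.

\begin{lemma}\label{node}
Let $x\in\CZ(\FF_p)$ be a node of thickness $\ell$. If $F$ preserves its two branches, then $x$ lifts to $\CZ(\ZZ_p)$ if and only if $\ell>1$. If $F$ exchanges them, then $x$ lifts if and only if $\ell$ is even.
\end{lemma}

\begin{proof}
The completed local ring at a rational node is $\ZZ_p[[u,v]]/(Q(u,v)-c)$, where $Q$ is a quadratic form of unit discriminant \cite[2.23]{dJ}; here $c$ has valuation $\ell$. The lifts of $x$ are the solutions of $Q(u,v)=c$ in $p\ZZ_p\times p\ZZ_p$. In the first case $Q$ is equivalent to $uv$, whose nonzero values on this set are all the elements of valuation at least $2$. In the second case $Q$ is equivalent to the norm form of $\ZZ_{p^2}$, whose nonzero values there are all the elements of positive even valuation.
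\end{proof}

\begin{corollary}\label{bad}
Let $p\mid DN$ be inert, keep the notation of Theorem \ref{badfiber}, and define $n$ by $w_n=w_mw_p$.
\begin{enumerate}[\upshape(1)]
\item If $F$ exchanges $Y$ and $w_pY$, then $C(\QQ_p)\ne\emptyset$ if and only if $U_{D',N'}(-4,n)$ holds.
\item If $F$ preserves $Y$, then $C(\QQ_p)\ne\emptyset$ if and only if $U_{D',N'}(-4,n)$ holds, or $U_{D',N'}(-3,n)$ holds, or $F$ fixes a point of $Y$ which is not a node.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $F$ acts on the nodes as $w_n$, and each node has one branch on $Y$ and one on $w_pY$. The length $\ell(x)$ is even exactly when $\OO_x$ contains $R_{-4}$. It exceeds $1$ exactly when $\OO_x$ contains $R_{-4}$ or $R_{-3}$. By Lemma \ref{node} and Corollary \ref{units}, the conditions $U$ therefore say in each case that some node lifts. In case (1), every fixed point of $F$ is a node. In case (2), the remaining fixed points are smooth, and $w_p$ matches those on $w_pY$ with those on $Y$.
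\end{proof}

\section{Local points at good primes}

In this section $p\nmid DN$ is inert in $\QQ(\sqrt d)$, and $g$ is the genus of $X$.

\begin{theorem}\label{good}
We have $\#\CZ(\FF_p)=TF(D,N,m,p)$, and $C(\QQ_p)\ne\emptyset$ if and only if this number is positive. It is positive if $p>4g^2$, and also if $E_{Dp,N}(mp)>0$. The last inequality holds when $m=DN$.
\end{theorem}

\begin{proof}
The model $\CZ$ is smooth, so all its $\FF_p$-points lift. By the Lefschetz formula their number is $p+1-\tr(w_m\Frob\mid H^1)$. The operators $w_m\Frob$ and $w_m\Ver$ are adjoint under the Weil pairing, and their sum is $w_mT_p$. Hence
\[
\tr(w_m\Frob\mid H^1)=\tfrac12\tr(w_mT_p\mid H^1)=\tr(w_mT_p\mid H^0(X,\Omega)),
\]
where the second equality comes from the Hodge decomposition, $w_mT_p$ being self-adjoint. For $p>4g^2$, positivity follows from the Weil bound. Finally, $F$ acts on the supersingular points as $w_{mp}$. By Lemma \ref{count} it fixes $\frac12E_{Dp,N}(mp)$ of them, and this number is positive for $m=DN$.
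\end{proof}

\section{Local points at ramified primes}

In this section $p\nmid2DN$ is ramified in $\QQ(\sqrt d)$, and $m>1$.

\begin{theorem}\label{ramified}
We have $C(\QQ_p)\ne\emptyset$ if and only if at least one of the following holds.
\begin{enumerate}[\upshape(a)]
\item For some $\Delta\in S(m)$ we have $e_{D,N}(\Delta)\ne0$ and $\leg{\Delta}{p}=1$, and $H_\Delta$ has a root in $\FF_p$.
\item We have $m\in\{DN,DN/2\}$ and $\leg{-m}{p}=-1$, and $\leg{-p}{q}$ is $-1$ for odd $q\mid D$ and $1$ for odd $q\mid N$.
\end{enumerate}
\end{theorem}

We first remove the twist from the problem. The lifting step below is an elementary form of the smoothness of tame fixed loci \cite[\S3]{Edixhoven}.

\begin{lemma}\label{tame}
The following are equivalent: \textup{(i)} $C(\QQ_p)\ne\emptyset$; \textup{(ii)} $w_m$ fixes a point of $\CX(\FF_p)$; \textup{(iii)} $w_m$ fixes a point of $X(\QQ_p)$.
\end{lemma}

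\begin{proof}
A point of $C(\QQ_p)$ is a point $P\in X(\QQ_p(\sqrt d))$ whose Galois conjugate is $w_mP$. So (iii) implies (i). The residue field of $\QQ_p(\sqrt d)$ is $\FF_p$, so conjugate points have the same reduction, and (i) implies (ii).

Since $\CX$ is smooth, a fixed point of $w_m$ in $\CX(\ZZ/p^k\ZZ)$ has exactly $p$ lifts to $\CX(\ZZ/p^{k+1}\ZZ)$. The involution $w_m$ permutes them, and it fixes one because $p$ is odd. Passing to the limit, (ii) implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramified}]
We begin by rephrasing the two conditions.

If $\leg{\Delta}{p}=1$, then $H_\Delta$ has a root in $\FF_p$ if and only if $L_\Delta$ embeds in $\QQ_p$. Indeed, the roots of $H_\Delta$ are algebraic integers in $L_\Delta$, which gives one direction. For the other, a root in $\FF_p$ is the $j$-invariant of an elliptic curve over $\FF_p$ whose geometric endomorphism ring is $R_\Delta$, by Theorem \ref{cm}(3). Its Frobenius is an element of $R_\Delta$ of norm $p$, so $p$ splits completely in $L_\Delta$.

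Next, $m\in\{DN,DN/2\}$ says that $DNp\mid4mp$. Granting this, the Legendre symbols in (b) say that $\leg{-m,-p}{\QQ}$ and $B_{Dp}$ ramify at the same odd primes. Both algebras are definite, so by parity this means that they are isomorphic. By Theorem \ref{pairs}, condition (b) therefore holds if and only if $\OO_x$ contains a $(-4m,p)$-pair for some $x\in\Pic(Dp,N)$.

If (a) holds, Theorem \ref{cm} provides a fixed point of $w_m$ over $L_\Delta\subset\QQ_p$. If (b) holds, some $\OO_x$ contains square roots of $-m$ and $-p$, so the supersingular point $x$ is fixed by $w_m$ and by $w_p=\Frob$. In both cases $C(\QQ_p)\ne\emptyset$ by Lemma \ref{tame}.

Conversely, suppose $C(\QQ_p)\ne\emptyset$, and let $P\in X(\QQ_p)$ be fixed by $w_m$. Then $P$ has CM by some $R_\Delta$ with $\Delta\in S(m)$ and $e_{D,N}(\Delta)\ne0$. Note that $p\nmid\Delta$. If $\leg{\Delta}{p}=1$, then $L_\Delta=\QQ(\sqrt\Delta)\cdot\QQ(P)$ embeds in $\QQ_p$, which gives (a).

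If $\leg{\Delta}{p}=-1$, the reduction $x$ of $P$ is supersingular and is fixed by $w_m$ and $w_p$. From the lists $S(p)$ and $S(m)$ we see that $\OO_x$ contains an element $\beta$ with $\beta^2=-p$, and an $m$-element $\alpha$ which is either $\sqrt{-m}$ or, for $m=2$, possibly $1+\sqrt{-1}$. The product $\beta\alpha$ is an $mp$-element and $mp>3$, so
\[
0=\tr(\beta\alpha)=\beta\alpha-\overline\alpha\beta.
\]
If $\alpha=\sqrt{-m}$, we have a $(-4m,p)$-pair, which gives (b). Otherwise we have a $(-4,p)$-pair. Then $DN\mid4$ by Theorem \ref{pairs}, so $D=1$ and $N=m=2$. In this last case (b) holds if $\leg{-2}{p}=-1$. If $\leg{-2}{p}=1$ then (a) holds, because $e_{1,2}(-8)=1$ and $H_{-8}$ is linear.
\end{proof}

\begin{remark}\label{compareram}
In \cite[Theorem 4.1]{St}, where $m>1$ is implicit, cases (1) and (2) are condition (a) with $\Delta=-4m$ and $\Delta=-m$. Cases (3) and (4) are condition (b) with $D$ odd. For even $D$, condition (b) forces the Hilbert symbol $(-m,-p)_2$ to be $-1$. This excludes $p\equiv7\bmod8$, and for odd $m$ it gives $m\equiv p\equiv1\bmod4$. Hence cases (5) and (6) are condition (b) with $D$ even and $p\not\equiv1\bmod8$.
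\end{remark}

\begin{example}\label{missing}
The following twists have $\QQ_p$-points but fall under none of those six cases.

The curve $X^6_0(5)$ is $y^2=-x^4+61x^2-1024$, with $w_2(x,y)=(-x,y)$ \cite[\S3]{GR06}. The fixed point $(0,32\sqrt{-1})$ is defined over $\QQ_{13}$, so $C^6(5,13,2)(\QQ_{13})\ne\emptyset$. Here $\leg{-2}{13}=-1$, and (a) holds with $\Delta=-4$.

The curve $X^{26}_0(1)$ is $y^2=f(x)=-2x^6+19x^4-24x^2-169$, with $w_{26}(x,y)=(x,-y)$ \cite{GR04}. We have $f(10)=-41\cdot44209$ and $f'(10)\equiv-14\bmod41$. So $f$ has a root in $\QQ_{41}$, and $C^{26}(1,41,26)(\QQ_{41})\ne\emptyset$. Here $\leg{-26}{41}=-1$, and (b) holds with $41\equiv1\bmod8$.
\end{example}

\section{Local points when $p\mid D$}

In this section $p\mid D$ is inert in $\QQ(\sqrt d)$.

\begin{theorem}\label{pD}
If $p\nmid m$, then $C(\QQ_p)\ne\emptyset$ if and only if $U_{D/p,Np}(-4,mp)$ holds. If $p\mid m$, then $C(\QQ_p)\ne\emptyset$ if and only if $E_{D/p,N}(m/p)>0$.
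\end{theorem}

\begin{proof}
If $p\nmid m$, then $F$ exchanges $Y$ and $w_pY$, and Corollary \ref{bad}(1) applies. So let $m=pn$. Then $F=w_n\cdot w_p\Frob$ preserves $Y$, and its action there is given by Theorem \ref{badfiber}(2).

Suppose $E_{D/p,N}(n)>0$. By Lemma \ref{count}, some $\OO_y$ contains an irrational $n$-element $\gamma$. In a basis $v,\gamma v$ of $\QQ_p^2$, the element $\gamma$ is an integral companion matrix. After changing the order at $p$ alone, we may therefore assume that $\gamma$ is not scalar modulo $p$. The map $z\mapsto\gamma(z^p)$ on $\PP^1$ has degree $p$ and zero differential, so it has $p+1\ge3$ distinct fixed points. Those in $\PP^1(\FF_p)$ are fixed by $\gamma$, so there are at most two of them. Any other one gives a fixed point of $F$ on $Y_y$ which is not a node. Hence $C(\QQ_p)\ne\emptyset$.

Suppose $E_{D/p,N}(n)=0$. If $n>1$, then $w_n$ moves every component of $Y$ by Lemma \ref{count}. So $F$ has no fixed point on $Y$, and hence none on $w_pY$. If $n=1$, then $\OO_y^\times=\{\pm1\}$ for all $y$, so every fixed point of $F$ on $Y$ is a node. Moreover $e_{D/p,Np}(\Delta)$ is a multiple of $e_{D/p,N}(\Delta)=0$ for $\Delta=-3,-4$, so both conditions $U$ in Corollary \ref{bad}(2) fail. In either case $C(\QQ_p)=\emptyset$.
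\end{proof}

\begin{remark}\label{compareD}
For $p\mid m$, writing out $S(m/p)$ gives the four corresponding cases of \cite[Theorem 5.1]{St}. By Lemma \ref{count}, the condition always holds when $m=DN$. For $p\nmid m$, the condition says that no prime factor of $D/p$ is $1\bmod4$, no prime factor of $Np$ is $3\bmod4$, and either $(p,m)=(2,1)$ or $m\in\{DN/p,DN/(2p)\}$. Separating $p=2$ from $p\equiv1\bmod4$ gives the other four cases.
\end{remark}

Taking $m=1$ gives the criterion at a split prime.

\begin{corollary}[Jordan-Livn\'e, Ogg]
For $p\mid D$, the curve $X$ has a $\QQ_p$-point in exactly two cases:
\begin{itemize}
\item $p=2$, all primes dividing $D/2$ are $3\bmod4$, and all primes dividing $N$ are $1\bmod4$;
\item $p\equiv1\bmod4$ and $(D,N)=(2p,1)$.
\end{itemize}
\end{corollary}

\section{Local points when $p\mid N$}

In this section $p\mid N$ is inert in $\QQ(\sqrt d)$. For $p\nmid m$ put
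\[
TF'(D,N,m,p)=TF(D,N/p,m,p)-\tfrac12E_{Dp,N/p}(mp).
\]

\begin{theorem}\label{pN}
If $p\mid m$, then $C(\QQ_p)\ne\emptyset$ if and only if $U_{Dp,N/p}(-4,m/p)$ holds. If $p\nmid m$, then $C(\QQ_p)\ne\emptyset$ if and only if $U_{Dp,N/p}(-4,mp)$ holds, or $U_{Dp,N/p}(-3,mp)$ holds, or $TF'(D,N,m,p)>0$.
\end{theorem}

\begin{proof}
If $p\mid m$, then $F$ exchanges $Y$ and $w_pY$, and Corollary \ref{bad}(1) applies. If $p\nmid m$, then $F$ preserves $Y\cong X^D_0(N/p)_{\overline\FF_p}$. By Theorem \ref{good} it has $TF(D,N/p,m,p)$ fixed points there. By Lemma \ref{count}, exactly $\frac12E_{Dp,N/p}(mp)$ of them are nodes. Now apply Corollary \ref{bad}(2).
\end{proof}

\begin{remark}\label{compareN}
Each condition $U$ above asks that no prime factor of $Dp$ be $1$ modulo $|\Delta|$, that no prime factor of $N/p$ be $-1$ modulo $|\Delta|$, and that one entry in the relevant row below hold.
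\begin{center}
\begin{tabular}{|c|c|lll|}
\hline
$p\mid m$ & $\Delta=-4$ & $(p,m)=(2,DN)$ & $m=p$ & $m=2p$\\
$p\nmid m$ & $\Delta=-4$ & $(p,m)=(2,1)$ & $m=DN/p$ & $m=DN/(2p)$\\
$p\nmid m$ & $\Delta=-3$ & $(p,m)=(3,1)$ & $m=DN/p$ & $m=DN/(3p)$\\
\hline
\end{tabular}
\end{center}
These are the congruence cases of \cite[Theorem 6.1]{St}, where in the cases specifying $p=2$ or $p=3$ the congruences are meant for the primes other than $p$. The case $D=m=1$ listed there is contained in $TF'>0$, since a rational cusp is not a node.

In \cite{St}, as here, $TF'$ is meant to count the fixed points on $Y$ other than nodes. The formula displayed there interchanges the cases $mp\equiv3$ and $mp\not\equiv3\bmod4$, although the accompanying proof has them the right way round. It also weights the terms $\Delta=-3,-4$ differently. Those terms are nonzero only when one of the conditions $U$ already holds, so the weights do not affect the criterion.
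\end{remark}

For a split prime we again take $m=1$. If $D>1$, then $DN/p$ divides neither $3$ nor $4$, and we obtain the following.

\begin{corollary}
For $p\mid N$, the curve $X$ has a $\QQ_p$-point if and only if at least one of the following holds:
\begin{itemize}
\item $D=1$;
\item $p=2$, all primes dividing $D$ are $3\bmod4$, and all primes dividing $N/2$ are $1\bmod4$;
\item $p=3$, all primes dividing $D$ are $2\bmod3$, and all primes dividing $N/3$ are $1\bmod3$;
\item $TF'(D,N,1,p)>0$.
\end{itemize}
\end{corollary}

\end{document}
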